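\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bd}{\mathfrak{d}}
\newcommand{\bp}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Linnik problem and effective multiplicity one]{Short proofs for the Linnik problem and effective multiplicity one for Maass--Hecke cuspforms}
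\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jung and Lee proved two theorems about Maass--Hecke cuspforms for $\PGL_2(\Z)$. The first says that only $O(T^{4/\alpha+\varepsilon})$ forms with eigenparameter in $[T,T+1]$ can share their Hecke eigenvalues at all primes below $(\log T)^\alpha$. We deduce this from the positivity of one Dirichlet series, without a large sieve, and lower the exponent to $3/(\alpha-1)$ when $\alpha>4$.

The second says that a form with large eigenparameter $t$ is determined by $t$ and its first $\eta t$ Hecke eigenvalues. We give an elementary proof, based on Tur\'an's inequality for sparse trigonometric polynomials, which uses neither quantum unique ergodicity nor $L$-functions. It replaces $\eta t$ by $O(t(\log\log t)^2/\log t)$.

A final section records what the arguments give over number fields.
\end{abstract}
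\maketitle

\section{Introduction}

Write $\X=\PGL_2(\Z)\backslash\HH$. A Maass--Hecke cuspform on $\X$ is a non-zero cuspidal function $\phi$ satisfying
\[
-\Delta\phi=\left(\tfrac14+t_\phi^2\right)\phi
\qquad\text{and}\qquad
T_n\phi(z):=\frac1{\sqrt n}\sum_{ad=n}\sum_{b\bmod d}\phi\left(\frac{az+b}{d}\right)=\lambda_\phi(n)\phi(z)
\]
for all $n\ge1$. We call $t_\phi$ its eigenparameter. The full sequence $\lambda_\phi(n)$ determines $\phi$ up to a scalar. Jung and Lee \cite{JL} asked how much an initial segment determines:
\begin{enumerate}
\item How many forms can have a short initial segment in common?
\item How long must the segment be to separate two forms with the same eigenparameter?
\end{enumerate}
Their answers are the two main theorems of \cite{JL}. We give simpler proofs of both, and each proof yields a stronger statement.

The first question goes back to Linnik in the case of Dirichlet characters. The first bound below is \cite[Theorem 1.1]{JL}.

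\begin{theorem}\label{thm:linnik}
Let $\alpha,\varepsilon>0$ and $T\ge2$. In the span of the Maass--Hecke cuspforms with $t_\phi\in[T,T+1]$, every joint eigenspace of the operators $T_p$, $p<(\log T)^\alpha$, has dimension
\[
O_{\alpha,\varepsilon}\big(T^{\frac4\alpha+\varepsilon}\big).
\]
If $\alpha>4$, the dimension is $O_{\alpha,\varepsilon}\big(T^{\frac3{\alpha-1}+\varepsilon}\big)$.
\end{theorem}

For the second question we prove the following.

\begin{theorem}\label{thm:multone}
There are effective absolute constants $C$ and $t_0$ with the following property. If two Maass--Hecke cuspforms $\phi_1,\phi_2$ on $\X$ have the same eigenparameter $t>t_0$, and
\[
\lambda_{\phi_1}(p)=\lambda_{\phi_2}(p)\qquad\text{for all primes } p<C\,\frac{t(\log\log t)^2}{\log t},
\]
then $\phi_1$ is a constant multiple of $\phi_2$.
\end{theorem}

In particular, for any fixed $\eta>0$, agreement for $n<\eta t$ suffices once $t$ is large. This is \cite[Theorem 1.4]{JL}; Huntley \cite{Hun} had obtained it for sufficiently large $\eta$. As explained in \cite{JL}, a subconvex bound for $L(s,\phi_1\times\phi_2)$ would save a power of $t$. We know of no such bound for equal eigenparameters; see \cite{Wang} for recent work on nearby ones. Under the Grand Riemann Hypothesis, $O((\log t)^2)$ Hecke eigenvalues are enough \cite{Sar}.

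\begin{remark}
Forms on $\X$ are the even forms on $\SL_2(\Z)\backslash\HH$. Both proofs work equally well within the space of odd forms, with $\sgn(n)\lambda_\phi(|n|)$ in place of $\lambda_\phi(|n|)$ in \eqref{e:fourier}.
\end{remark}

\subsection{Forms over number fields}

Jung and Lee also consider a number field $F$. Put $D=[F:\Q]$, and let $\scrA_F$ be the set of cuspidal automorphic representations of $\PGL_2(\A_F)$ that are unramified at every place. For $\pi\in\scrA_F$, let $t(\pi)=\max_{v\mid\infty}|t_v|$, where $\pm it_v$ are the Langlands parameters of $\pi_v$. The next statement is a supplement and is not used for Theorems \ref{thm:linnik} and \ref{thm:multone}.

\begin{theorem}\label{thm:F}
Fix $F$, $\alpha>1$ and $\eta,\varepsilon>0$.
\begin{enumerate}
\item[(a)] The number of $\pi\in\scrA_F$ with $t(\pi)\le T$ and with prescribed components at all primes of norm less than $(\log T)^\alpha$ is $O\big(T^{\frac{4D}{\alpha-1}+\varepsilon}\big)$.
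\item[(b)] Assume Conjecture \ref{conj} of Jung and Lee. Let $\pi_1,\pi_2\in\scrA_F$ have the same archimedean components, with $t=t(\pi_1)$ sufficiently large. If they also have the same components at all primes of norm at most $\eta t^D$, then $\pi_1\cong\pi_2$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.7]{JL} in the range $\eta t^D$ used in its proof there (the printed statement has $\eta t$). Part (a) does not recover the exponent $(5r_1+6r_2-1)/\alpha$ stated in \cite[Theorem 1.6]{JL} for a field $F\neq\Q$ of signature $(r_1,r_2)$. That exponent comes from the conductor estimates in \cite[\S3.2]{JL}. These treat the differences of the parameters as bounded at each archimedean place, although only the total Laplace eigenvalue is restricted, and they count a complex place once instead of twice. We could not justify these two steps. Neither issue arises over $\Q$.

\subsection{Sketch of the proofs}

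\subsubsection{Positivity in place of the large sieve}
Following Duke and Kowalski \cite{DK}, Jung and Lee prove large sieve inequalities for the whole spectral family and for its symmetric squares by duality, and then insert an amplifier. General inequalities of this kind can be found in \cite{TZ,PT}.

We look only at the $M$ forms being counted, and add up the $M^2$ Rankin--Selberg $L$-functions of all pairs of them, or of their symmetric squares. The sum has non-negative coefficients, and these are large at products of small primes. But only $M$ of the summands have a pole. Summing the coefficients up to $X$ therefore gives
\[
M^2X^{1-1/\alpha}\le T^{o(1)}\big(MX+M^2T^3\big),
\]
and the theorem follows on choosing $X$ so that the last term can be absorbed.

The use of products of small primes, and the alternative between $\lambda(p)$ and $\lambda(p^2)$, are taken from \cite{DK}. The facts we quote about individual $L$-functions are the ones used in \cite{JL}, as is the shift of contour almost to $\Re s=0$. Lichtman and Pascadi \cite{LP} used the positivity of Rankin--Selberg coefficients summed over a family to count exceptions to the Ramanujan conjecture, and theirs is the closest argument to ours. Absorbing the off-diagonal terms is familiar from the Hal\'asz--Montgomery method. An exponent of the shape $1/(\alpha-1)$ was found for Dirichlet characters by Baier \cite{Bai}, and \cite{DP} gives an analogue for elliptic curves.

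\subsubsection{Sparse Fourier series and multiplicity one}
As in \cite{JL}, we take the difference $f$ of the two forms. Its first $\eta t$ Fourier coefficients vanish, so it is tiny high in the cusp. Jung and Lee get a contradiction from the theorem of Brooks and Lindenstrauss \cite{BL} on quantum limits, which rests on measure rigidity, together with a separate argument against escape of mass.

We observe instead that \emph{almost all} the relevant coefficients of $f$ vanish. By multiplicativity, the $n$-th coefficient is zero unless $n$ has a prime factor $p\ge\eta t$, and only $O_\eta(t/\log t)$ integers of size $O_\eta(t)$ have such a factor. So on a horocycle of fixed height, $f$ is essentially a trigonometric polynomial with $o(t)$ terms. If the horocycle is low enough, then $z\mapsto-1/z$ carries an arc of it high into the cusp, and $f$ is $O(e^{-t})$ on that arc. A polynomial with $o(t)$ terms can exceed its maximum on a fixed arc only by a factor $e^{o(t)}$. This is absurd if the horocycle passes through a point where $|f|$ is largest.

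The inequality used here is Tur\'an's, and our use of it resembles his proof of Fabry's gap theorem; see \cite{Tur} and \cite[Chapter 5]{Mon}. Comparing the Fourier series on a low horocycle with values at equivalent higher points is also the basis of Hejhal's algorithm for computing Maass forms \cite{Hej}.

\section{Preliminaries}

\subsection{Maass forms on \texorpdfstring{$\X$}{X}}
The facts in this subsection can be found in \cite{Iwa}. Let $e(x)=e^{2\pi ix}$. A Maass cuspform $f$ with eigenparameter $t$ is invariant under $z\mapsto z+1$ and $z\mapsto-1/z$, and tends to $0$ in the cusp. Hence $|f|$ attains its maximum at a point with $\Im z\ge\sqrt3/2$. Separation of variables gives
\begin{equation}\label{e:ode}
f(x+iy)=\sum_{n\ne0}f_n(y)e(nx),\qquad f_n''(y)=\left(4\pi^2n^2-\frac{\frac14+t^2}{y^2}\right)f_n(y).
\end{equation}
A Maass--Hecke cuspform can be scaled so that
\begin{equation}\label{e:fourier}
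\phi(x+iy)=\sum_{n\neq0}\lambda_\phi(|n|)\sqrt y\,K_{it_\phi}(2\pi|n|y)e(nx).
\end{equation}
The function $\lambda_\phi$ is real and multiplicative, and $\lambda_\phi(p^k)$ is a universal polynomial in $\lambda_\phi(p)$. By Weyl's law with remainder, the forms with $t_\phi\in[T,T+1]$ span a space of dimension $O(T\log T)$.

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}\label{ss:RS}
This subsection and the next are not needed for Theorem \ref{thm:multone}. Let $d\in\{2,3\}$. Let $\Pi,\Pi'$ be unitary self-dual cuspidal representations of $\GL_d(\A_\Q)$, unramified at all finite places, whose archimedean parameters are $O(T)$. The sum $a_\Pi(p^k)$ of the $k$-th powers of the Satake parameters at $p$ is then real. For $\Re s>1$ we have the absolutely convergent expansions
\begin{equation}\label{e:RS}
L(s,\Pi\times\Pi')=\exp\bigg(\sum_p\sum_{k\ge1}\frac{a_\Pi(p^k)a_{\Pi'}(p^k)}{kp^{ks}}\bigg)=\sum_{n\ge1}\frac{\lambda_{\Pi\times\Pi'}(n)}{n^s}.
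\end{equation}
This function is entire, except for a simple pole at $s=1$ when $\Pi\cong\Pi'$, and it grows polynomially in vertical strips; see \cite{JPSS,MW} and the summary in \cite{Bru}. Write its gamma factor as $\prod_\mu\Gamma_\R(s+\mu)$, and put $C(\Pi\times\Pi')=\prod_\mu(1+|\mu|)$. Li's estimate at the edge of the critical strip \cite{Li}, and the convexity bound that follows from it, state that
\begin{align*}
\Res_{s=1}L(s,\Pi\times\Pi)&\ll_\varepsilon T^\varepsilon,\\
L(\sigma+i\tau,\Pi\times\Pi')&\ll_\varepsilon T^\varepsilon\big(C(\Pi\times\Pi')(1+|\tau|)^{d^2}\big)^{\frac{1-\sigma}2+\varepsilon}\qquad(0\le\sigma\le\tfrac12).
\end{align*}
For $X\ge1$, move the line of integration in $\frac1{2\pi i}\int_{(2)}L(s,\Pi\times\Pi')\Gamma(s)X^s\,ds$ to $\Re s=\varepsilon$. When $C(\Pi\times\Pi')\ll T^{2\kappa}$ for a fixed $\kappa>0$, this gives
\begin{equation}\label{e:smooth}
\sum_{n\ge1}\lambda_{\Pi\times\Pi'}(n)e^{-n/X}\ll_\varepsilon(TX)^\varepsilon\big(\mathbf 1_{\Pi\cong\Pi'}X+T^\kappa\big).
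\end{equation}

\subsection{Symmetric squares}\label{ss:sym}
A Maass--Hecke cuspform $\phi$ generates a self-dual cuspidal representation $\pi$ with $a_\pi(p)=\lambda_\phi(p)$ and archimedean parameters $\pm it_\phi$. Non-proportional forms generate non-isomorphic representations. By \cite[Theorem 9.3]{GJ}, $\sym^2\pi$ is a self-dual automorphic representation of $\GL_3$, unramified at all finite places, with $a_{\sym^2\pi}(p)=\lambda_\phi(p)^2-1$ and archimedean parameters $0,\pm2it_\phi$. It is cuspidal unless $\pi\cong\pi\otimes\omega$ for an id\`ele class character $\omega\ne1$. By \cite[Theorem 4.1.2]{Ram}, $\sym^2\pi\cong\sym^2\pi'$ only if $\pi'\cong\pi\otimes\omega$ for some $\omega$.

In both situations $\omega^2=1$ and $\omega$ is unramified at all finite places. Over $\Q$ this forces $\omega=1$. So the symmetric squares of non-proportional forms are cuspidal and non-isomorphic.

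\section{The dimension of a joint eigenspace}\label{s:linnik}

\begin{proposition}\label{prop:pos}
Fix $\alpha>1$ and $\kappa>0$, let $T$ be large, and put $y=(\log T)^\alpha$. Let $\Pi_1,\dots,\Pi_M$ be pairwise non-isomorphic representations as in \S\ref{ss:RS}, with $C(\Pi_j\times\Pi_k)\ll T^{2\kappa}$ for all $j,k$. Suppose that $\scrP$ is a set of $\gg y/\log y$ primes $p<y$, at each of which $a_{\Pi_j}(p)$ is independent of $j$ and has absolute value at least $\frac12$. Then $M\ll_\varepsilon T^{\frac\kappa{\alpha-1}+\varepsilon}$.
\end{proposition}

\begin{proof}
Put
\[
c(n)=\sum_{j,k=1}^M\lambda_{\Pi_j\times\Pi_k}(n).
\]
Expanding the exponential in \eqref{e:RS} expresses $\lambda_{\Pi\times\Pi'}(n)$ as a finite sum $\sum_\nu w_\nu b_\nu(\Pi)b_\nu(\Pi')$. Here the weights $w_\nu>0$ do not depend on $\Pi,\Pi'$, and $b_\nu(\Pi)$ is a monomial in the real numbers $a_\Pi(p^r)$. Hence
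\[
c(n)=\sum_\nu w_\nu\Big(\sum_jb_\nu(\Pi_j)\Big)^2\ge0.
\]
If $n$ is a product of $\ell$ distinct primes of $\scrP$, then $c(n)=M^2\prod_{p\mid n}a_{\Pi_1}(p)^2\ge4^{-\ell}M^2$.

Fix $\beta$ with $\beta(1-1/\alpha)>\kappa$, and let $X=T^\beta$ and $\ell=\lfloor\log X/\log y\rfloor$. Then $X/y\le y^\ell\le X$, $\ell=o(\log T)$, and $\#\scrP/\ell\gg y/\log T=y^{1-1/\alpha}$. Therefore
\[
\sum_{n\le X}c(n)\ge\frac{M^2}{4^\ell}\binom{\#\scrP}{\ell}\ge M^2\left(\frac{\#\scrP}{4\ell}\right)^\ell\ge M^2X^{1-1/\alpha}T^{-o(1)}.
\]
On the other hand, positivity and \eqref{e:smooth} give
\[
\sum_{n\le X}c(n)\le e\sum_{n\ge1}c(n)e^{-n/X}\le T^{o(1)}\big(MX+M^2T^\kappa\big).
\]
By the choice of $\beta$, the term with $M^2T^\kappa$ is less than half of the lower bound when $T$ is large. Thus $M\le T^{\beta/\alpha+o(1)}$, and $\beta/\alpha$ may be taken as close to $\kappa/(\alpha-1)$ as we like.
\end{proof}

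\begin{proof}[Proof of Theorem \ref{thm:linnik}]
For $\alpha\le4$ the claim follows from Weyl's law, so let $\alpha>4$ and let $T$ be large. The joint eigenspace has a basis of $M$ Maass--Hecke cuspforms, with representations $\pi_j$, eigenparameters $t_j\in[T,T+1]$, and common eigenvalues $\lambda(p)$ for $p<y=(\log T)^\alpha$. For each such $p$, either $|\lambda(p)|\ge\frac12$ or $|\lambda(p)^2-1|\ge\frac12$. One of these inequalities holds on a set $\scrP$ containing at least half of the primes below $y$. Take $\Pi_j=\pi_j$ if it is the first, and $\Pi_j=\sym^2\pi_j$ if it is the second. By \S\ref{ss:sym}, the $\Pi_j$ are cuspidal and pairwise non-isomorphic.

The archimedean parameters of $\Pi_j\times\Pi_k$ are the pairwise sums of those of $\Pi_j$ and $\Pi_k$. In the first case there are four of them. In the second there are nine, of which $0$ and $\pm2i(t_j-t_k)$ are bounded. In both cases $C(\Pi_j\times\Pi_k)\ll T^6$. Proposition \ref{prop:pos} with $\kappa=3$ gives $M\ll T^{\frac3{\alpha-1}+\varepsilon}$, and $\frac3{\alpha-1}<\frac4\alpha$.
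\end{proof}

\section{Effective multiplicity one}

We need a bound for the tail of a Fourier expansion, and Tur\'an's inequality. The tail bound comes from the following standard form of the maximum principle.

\begin{lemma}\label{lem:decay}
Let $w$ be a bounded solution of $w''=Vw$ on $[a,\infty)$, where $V$ is real and $V\ge k^2$ for a constant $k>0$. Then $|w(y)|\le|w(a)|e^{-k(y-a)}$ for $y\ge a$.
\end{lemma}

\begin{proof}
For $\theta\in\R$ and $\delta>0$, let $u=\Re(e^{i\theta}w)$ and $h(y)=|w(a)|e^{-k(y-a)}+\delta e^{ky}$. The function $u-h$ is negative at $a$ and near infinity. At a positive maximum it would satisfy $(u-h)''=Vu-k^2h\ge k^2(u-h)>0$, which is impossible. So $u\le h$. Now let $\delta\to0$ and vary $\theta$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $f$ be a Maass cuspform with eigenparameter $t\ge1$ and $\max|f|=1$. For $y\ge Y>0$,
\[
\sum_{|n|\ge2t/Y}|f_n(y)|\le2\left(1+\frac1Y\right)e^{-t}.
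\]
\end{lemma}

\begin{proof}
Since $f_n(y)=\int_0^1f(x+iy)e(-nx)\,dx$, we have $|f_n|\le1$ everywhere. On $[t/|n|,\infty)$ the coefficient in the differential equation \eqref{e:ode} is at least $(4\pi^2-\frac54)n^2\ge n^2$. For $|n|\ge2t/Y$, Lemma \ref{lem:decay} therefore gives $|f_n(y)|\le e^{t-|n|Y}$. Summing the geometric series gives at most $2e^{-t}/(1-e^{-Y})\le2(1+1/Y)e^{-t}$.
\end{proof}

\begin{lemma}[Tur\'an]\label{lem:turan}
Let $m,q\ge1$ be integers, and let $P(x)=\sum_{j=1}^mc_je(n_jx)$ with $n_j\in\Z$. Then
\[
\max_{x\in\R}|P(x)|\le(2eq)^m\max_{0\le x\le1/q}|P(x)|.
\]
\end{lemma}

\begin{proof}
Consider any sequence $u_k=\sum_{j=1}^mc_jz_j^k$ with $|z_j|=1$, and suppose that $|u_k|\le A$ for $0\le k<m$. We claim that
\begin{equation}\label{e:recurrence}
|u_L|\le A\sum_{k=0}^{m-1}2^k\binom Lk\qquad\text{for all }L\ge0.
\end{equation}
This is clear for $m=1$. For $m>1$, the sequence $v_k=u_{k+1}-z_mu_k$ has the same form with $m-1$ terms, and $|v_k|\le2A$ for $0\le k<m-1$. By induction and the identity $\sum_{l=0}^{L-1}\binom lk=\binom L{k+1}$,
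\[
|u_L|\le|u_0|+\sum_{l=0}^{L-1}|v_l|\le A+2A\sum_{k=0}^{m-2}2^k\binom L{k+1},
\]
which is \eqref{e:recurrence}.

Given $x\in[0,1]$, apply this with $L=mq$, $u_k=P(kx/L)$ and $A=\max_{[0,1/q]}|P|$. We obtain
\[
|P(x)|\le A(2q)^m\sum_{k=0}^{L}\binom Lkq^{-k}=A(2q)^m\left(1+\frac1q\right)^{mq}\le A(2eq)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multone}]
Let $t$ be large, and let $H$ be an integer with $2\le H\le\sqrt t$. Suppose that $\phi_1,\phi_2$ are not proportional, and that $\lambda_{\phi_1}(p)=\lambda_{\phi_2}(p)$ for all $p<2t/H$. We will show that
\begin{equation}\label{e:goal}
\log t\ll H(\log H)^2,
\end{equation}
with an effective absolute constant. This fails for $H=\lfloor c\log t/(\log\log t)^2\rfloor$ if $c>0$ is small enough, so the theorem follows.

Scale $\phi_1,\phi_2$ as in \eqref{e:fourier}, and let $f$ be a multiple of $\phi_1-\phi_2$ with $\max|f|=1$. By the Hecke relations,
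\begin{equation}\label{e:support}
f_n=0\quad\text{unless $n$ has a prime factor }p\ge2t/H.
\end{equation}
In particular $f_n=0$ for $|n|<2t/H$, and Lemma \ref{lem:tail} with $Y=H$ shows that
\begin{equation}\label{e:cusp}
|f(z)|\le3e^{-t}\qquad\text{for }\Im z\ge H.
\end{equation}

We first choose the horocycle. By \eqref{e:cusp}, we have $|f(z_0)|=1$ at a point $z_0=x_0+iy_0$ with $\sqrt3/2\le y_0\le H$. After an integer translation, $\sqrt{2Hy_0}\le x_0\le\sqrt{2Hy_0}+1$, and so
\[
2Hy_0\le|z_0|^2\le4Hy_0+2+y_0^2\le8Hy_0.
\]
The point $x_1+iy_1=-1/z_0$ has $y_1=y_0/|z_0|^2$. Thus
\[
\frac1{8H}\le y_1\le\frac1{2H}\qquad\text{and}\qquad|f(x_1+iy_1)|=1.
\]
For $0\le x\le\frac1{8H}$, however,
\[
\Im\frac{-1}{x+iy_1}=\frac{y_1}{x^2+y_1^2}\ge\frac1{2y_1}\ge H,
\]
so $|f(x+iy_1)|\le3e^{-t}$ by \eqref{e:cusp}.

Next we truncate the Fourier series on this horocycle. Let
\[
P(x)=\sum_{0<|n|<16Ht}f_n(y_1)e(nx),
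\]
and let $m$ be its number of non-zero terms. Lemma \ref{lem:tail} with $Y=\frac1{8H}$ gives $|P(x)-f(x+iy_1)|\le17He^{-t}$ for all $x$. Hence $|P(x_1)|\ge\frac12$, so that $m\ge1$, while $|P|\le20He^{-t}$ on $[0,\frac1{8H}]$. Lemma \ref{lem:turan} with $q=8H$ yields $\frac12\le(16eH)^m\cdot20He^{-t}$, and therefore
\begin{equation}\label{e:many}
t\ll m\log H.
\end{equation}

Finally we count the terms. By \eqref{e:support}, each frequency of $P$ has the form $\pm kp$ with $p\ge2t/H$ prime and $kp<16Ht$. In particular $k<8H^2$, and for such $k$ we have $16Ht/k\ge\sqrt t$. Chebyshev's bound gives
\[
m\le2\sum_{k<8H^2}\#\left\{p<\frac{16Ht}k\right\}\ll\sum_{k<8H^2}\frac{Ht}{k\log t}\ll\frac{Ht\log H}{\log t}.
\]
Together with \eqref{e:many}, this proves \eqref{e:goal}.
\end{proof}

\section{Number fields}

Implied constants in this section may depend on $F$.

\begin{proof}[Proof of Theorem \ref{thm:F}(a)]
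The results quoted in \S\ref{ss:RS}, and those of \cite{GJ,Ram}, hold over $F$, with $(1+|\tau|)^{Dd^2}$ in the convexity bound. The proof of Proposition \ref{prop:pos} then applies word for word, with ideals ordered by norm in place of integers.

Let $\Omega$ be the finite group of id\`ele class characters $\omega$ with $\omega^2=1$ that are unramified at all finite places. By \cite{Ram}, the map $\pi\mapsto\sym^2\pi$ is at most $\#\Omega$-to-one on $\scrA_F$. We may therefore assume that the representations being counted have distinct symmetric squares. At each archimedean place one of the nine parameters of $\sym^2\pi\times\sym^2\pi'$ is zero, so the conductor is $O(T^{8D})$. The argument of \S\ref{s:linnik}, with $\kappa=4D$ and the prime ideal theorem, now bounds the number of $\pi$ for which $\sym^2\pi$ is cuspidal.

Every other $\pi$ is dihedral, and $\sym^2\pi=\omega\boxplus\sigma$ with $1\ne\omega\in\Omega$. Here $\sigma$ is a self-dual unitary representation of $\GL_2$, unramified at all finite places, which is either cuspidal or a sum of two characters in $\Omega$. The second possibility accounts for $O(1)$ representations. For the first, fix $\omega$. The primes with $\omega(\bp)=1$ have density $\frac12$, and at these primes $a_\sigma(\bp)=a_\pi(\bp)^2-2$. So one of $|a_\pi(\bp)|$ and $|a_\sigma(\bp)|$ is at least $\frac12$. Proposition \ref{prop:pos} thus applies either to the representations $\pi$ or to the representations $\sigma$, with conductors $O(T^{4D})$.
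\end{proof}

Let $\X_F=\PGL_2(F)\backslash\PGL_2(\A_F)/\mathrm K$, with $\mathrm K$ the compact subgroup of \cite[\S1.1]{JL}, and let $dV$ be its invariant measure. The hypothesis in part (b) is the following.

\begin{conjecture}[{\cite[Conjecture 4.3]{JL}}]\label{conj}
For a suitable finite set $S$ of primes, consider any sequence of $L^2$-normalized Maass cuspforms $f$ on $\X_F$ that are eigenfunctions of the Hecke operators at $S$ and whose Laplace eigenvalues tend to infinity. Then every weak-$\ast$ limit of $|f|^2dV$ is a constant multiple, possibly zero, of $dV$.
\end{conjecture}

\begin{proof}[Proof of Theorem \ref{thm:F}(b)]
Suppose that $\pi_1\not\cong\pi_2$. Scale their spherical vectors to have the same first Fourier coefficient, and let $f$ be the $L^2$-normalized difference. Its Fourier coefficients $\rho(\ba)$ vanish for $N\ba\le\eta t^D$. Its archimedean Whittaker function is $W=\prod_{v\mid\infty}W_v$, where
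\[
W_v(u)=|u|^{d_v/2}K_{id_vt_v}(2\pi d_v|u|),\qquad d_v=[F_v:\R].
\]
By reduction theory, the points of $\X_F$ of height greater than $Y$ form a non-empty open set $\X_F(Y)$ with compact complement. For $Y$ large in terms of $F$, unfolding and Parseval's identity give
\begin{equation}\label{e:parseval}
\int_{\X_F(Y)}|f|^2dV=c_F\sum_\ba|\rho(\ba)|^2\,I\left(\frac{YN\ba}{N\bd}\right),\qquad
I(U)=\int_{\|u\|>U}|W(u)|^2\frac{d^\times u}{\|u\|}.
\end{equation}
Here $c_F>0$, $\bd$ is the different, $u$ runs over $\prod_{v\mid\infty}F_v^\times$, and $\|u\|=\prod_v|u_v|^{d_v}$.

The function $w(r)=r^{1/2}K_{id_vt_v}(2\pi d_vr)$ satisfies $w''=Vw$ with $V=4\pi^2d_v^2-(\frac14+d_v^2t_v^2)r^{-2}$, and $V\ge1$ for $r\ge t$. Lemma \ref{lem:decay} gives $|W_v(2u)|^2\le2e^{-2t}|W_v(u)|^2$ for $|u|\ge t$. If $U\ge(2t)^D$ and $\|u\|>4U$, then $|u_v|\ge2t$ for some $v$. Halving that coordinate divides $\|u\|$ by $2$ or $4$, and this change of variables shows that
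\[
I(4U)\le De^{-2t}I(U).
\]

Fix a large $Y\ge2^DN\bd/\eta$. The last inequality applies to every non-zero term of \eqref{e:parseval}, so the mass of $f$ on $\X_F(4Y)$ is at most $De^{-2t}$. Along a sequence of counterexamples with $t\to\infty$, any weak-$\ast$ limit of $|f|^2dV$ therefore gives mass $0$ to $\X_F(4Y)$ and mass $1$ to its compact complement. But $f$ is an eigenfunction of the Hecke operators at $S$ once $t$ is large, and this contradicts Conjecture \ref{conj}.
\end{proof}

\end{document}
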